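\documentclass[aps,pre,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\begin{document}

\title{Proof of entropic long range order in 2D and 3D spin glass models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical studies indicate that a spin glass can order at zero temperature through entropy alone. We prove that this happens in short range models on decorated periodic lattices. In a link-diluted 3D model, for every link density $p\ge1/2$, the mean square correlation stays bounded away from zero at all distances, although the energy stiffness is exactly zero for all but a vanishing fraction of spin pairs. In a finite size window below $p=1/2$, a twist of the boundary conditions leaves the ground state energy unchanged and changes the entropy by a power of the system size. Entropic order also exists in a 2D model whose couplings are all independent and symmetric. Finally, for i.i.d.\ diluted $\pm J$ couplings with a ferromagnetic bias, we obtain an open region of entropic order that extends to positive temperatures.
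\end{abstract}

\maketitle

A frustrated magnet usually has many ground states (GS), and it may order because the ordered ones are the most numerous. Selection among degenerate states has been familiar since the work of Villain \textit{et al.}~\cite{Villain}. For some models without quenched disorder, such as Potts antiferromagnets, order driven by entropy at zero temperature is a theorem \cite{KSS,PS}. The proofs compare each configuration with a periodic pattern known in advance. A spin glass (SG) has no such pattern.

To state the problem, take $H=-\sum J_{ij}\sigma_i\sigma_j$ on a finite lattice. At $T=0$ the Gibbs average $\langle\cdot\rangle$ is the uniform average over GS. We write $\E$ and $\Pb$ for the disorder. Let $\Delta E_{uv}$ be the energy stiffness of a pair of spins, that is, the difference between the lowest energies with $\sigma_u=\sigma_v$ and with $\sigma_u=-\sigma_v$. If $\Delta E_{uv}\ne0$ the pair is rigid and $|\langle\sigma_u\sigma_v\rangle|=1$. Otherwise
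\[
\langle\sigma_u\sigma_v\rangle=\tanh(\Delta S_{uv}/2)\;,
\]
where $\Delta S_{uv}$ is the corresponding difference of GS entropies. The order is \emph{entropic} if, for typical distant pairs, $\E\langle\sigma_u\sigma_v\rangle^2$ stays positive while $\Pb[\Delta E_{uv}\neq0]$ tends to zero.

Angelini and Ricci-Tersenghi \cite{ART} found such a phase in the link-diluted $\pm J$ model on the cubic lattice, at least for link densities between $0.25473(3)$ and $0.26475(10)$. They built on a study of the hierarchical lattice \cite{JRT}, and they argued that the phase should survive at $T>0$ and under a ferromagnetic bias. Their decimation is exact, but the existence of the phase rests on extrapolation from finite samples. Thomas, Huse and Middleton \cite{THM} then gave numerical and scaling evidence for a similar order in the 2D $\pm J$ model. Rigorous results on SG order concern other settings, such as hierarchical lattices with continuous couplings \cite{CE,Pei}, long range interactions \cite{FPR}, or $T=0$ with continuous couplings, where the GS is unique up to a global flip \cite{Chatterjee}. We know of no earlier proof of entropic order in a short range SG on a periodic lattice.

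We give such a proof in 3D and in 2D, and we then treat bias and positive temperature. We use decorated lattices, on which the rigid clusters can be identified exactly. The undecorated model of Ref.~\cite{ART} remains open. Below, $c$ and $C$ are positive constants that may change from line to line, and distances are in the maximum norm.

The 3D model lives on a periodic cube of side $L$. Each site $x$ carries a triangle of three spins, two of which are called $a_x$ and $b_x$. Its couplings are $\pm1$, chosen independently at each site and uniformly among the four frustrated patterns. Links join neighboring $a$ spins along directions 1 and 3, and neighboring $b$ spins along directions 2 and 3. The links thus form two perpendicular families of square lattices, the $a$-planes and the $b$-planes. Their couplings are i.i.d.\ with law
\begin{equation}
P_J(J)=(1-p)\,\delta(J)+p\,\rho(J)\;.
\end{equation}
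We allow two choices of $\rho$. The first is any symmetric law without atoms, for instance $\pm1$ plus an arbitrarily small Gaussian term. A gauge transformation then makes all triangles antiferromagnetic and leaves the links as the only disorder. The second is $\rho(J)=\delta(J-1)$, for which every coupling is $0$ or $\pm1$. In both cases $\E\langle a_ua_v\rangle=0$ for spins in different planes, by symmetry.

Let $\xi=\xi(p)$ be the correlation length of bond percolation on the square lattice: the smallest side of a square whose crossing probability is below a fixed small constant \cite{Kesten}. It diverges as $p\uparrow1/2$ and is infinite for $p\ge1/2$.

\medskip\noindent
{\bf Theorem 1.} \emph{There are constants $\kappa,c,C,L_0>0$, independent of $p$ and $\rho$, such that the following holds in the 3D model at $T=0$, for any two spins $a_u\ne a_v$.}

\emph{(i) $\Delta E_{uv}=0$ if the spins lie in different planes. If $p\le1/2$, then $\Pb[\Delta E_{uv}\ne0]\le C|u-v|^{-2\kappa}$ also within a plane.}

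\emph{(ii) $\E\langle a_ua_v\rangle^2\ge c$ whenever $L_0\le L\le\xi^{1+\kappa/2}$. In particular this holds for all $p\in[1/2,1]$ and all $L\ge L_0$.}

\emph{(iii) Let $p\uparrow1/2$ and $L=\lfloor\xi^{1+\kappa/2}\rfloor$. With probability tending to one, periodic and antiperiodic boundary conditions along a given axis have exactly the same GS energy, and GS entropies that differ by at least $\xi^{\kappa/4}$.}
\medskip

By (ii), the overlap $q$ of two replicas satisfies $\E\langle q^2\rangle\ge c/9$.

In the 2D model frustration is not imposed. Replace each edge $xy$ of the periodic $L\times L$ square lattice by a link from $\sigma_x$ to a new spin $\sigma'$, followed by a triangle made of $\sigma'$, $\sigma_y$ and a second new spin. All couplings are independent and symmetric. They are $\pm1$ on the triangles, and on the links they have a common law on $[-1,1]$ without atoms. No parameter is tuned.

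\medskip\noindent
{\bf Theorem 2.} \emph{In the 2D model at $T=0$, for all large $L$ and all distinct sites $u,v$ of the square lattice,}
\[
\Pb[\Delta E_{uv}\ne0]\le C|u-v|^{-2\kappa}\qquad\text{\emph{and}}\qquad\E\langle\sigma_u\sigma_v\rangle^2\ge c\;.
\]

As in Refs.~\cite{JRT,ART}, we first reduce the system to rigid clusters that interact through entropic couplings. Put $K=\frac12\ln2$. Three exact rules suffice.\\
{\bf R1} Consider two spins of a frustrated triangle, joined by the bond $\epsilon=\pm1$. The lowest energy of the triangle is $-1$ for either relative orientation. The third spin attains it in two ways if the bond is satisfied, and in one way otherwise. The triangle therefore gives a weight proportional to $e^{K\epsilon\sigma\sigma'}$ and no energetic coupling. A link $J$ in series is always satisfied, and only multiplies $\epsilon$ by $\text{sign}(J)$.\\
{\bf R2} Breaking an unfrustrated triangle costs energy 4. In series with a link $|J|\le1$, the triangle is therefore always satisfied. The two together act as an energetic coupling $\pm J$, with no degeneracy.\\
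{\bf R3} Call an edge \emph{open} if it carries a nonzero energetic coupling, and call the components of the open edges \emph{clusters}. These couplings are either independent without atoms, or all positive. Hence each cluster $A$ almost surely has one GS up to a flip, and reduces to a single variable $\tau_A=\pm1$.

In 3D the open edges form independent bond percolations of density $p$ in the planes. In 2D they form bond percolation of density exactly $1/2$, the probability that a triangle is unfrustrated. All choices of the $\tau_A$ have the same energy, so $\Delta E_{uv}=0$ unless the two spins share a cluster. Counting GS gives
\begin{equation}
\mu(\tau)\propto\exp\Big[K\sum_e\epsilon_e\phi_e(\tau)\Big]\;.
\label{mu}
\end{equation}
Here $e$ runs over the frustrated triangles, and $\phi_e=\pm\tau_A\tau_B$ if $e$ joins the clusters $A$ and $B$. We call such an $e$ a \emph{contact}, and write $n(A,B)$ for the number of contacts. Given the open edges and their couplings, the $\epsilon_e$ are independent fair signs. We denote probabilities and averages over them by $\Pb_\epsilon$ and $\E_\epsilon$.

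Two clusters with many contacts are locked together, whatever the rest of the system does.

\medskip\noindent
{\bf Lemma 1.} \emph{In a measure of the form (\ref{mu}), suppose that $n$ of the functions $\phi_e$ coincide, up to fixed signs, with one function $\phi=\pm1$. Then $\langle\phi\rangle=\tanh Y$, where}
\[
\Pb_\epsilon[\,|Y|\le t\,]\le\frac{1+t/K}{\sqrt n}\;,\qquad 1-\E_\epsilon\langle\phi\rangle^2\le\frac4{\sqrt n}\;.
\]

\noindent\emph{Proof.} We have $Y=Y_0+KS$, where $S$ is a sum of $n$ fair signs and $Y_0$ depends only on the other signs. Given $Y_0$, the values of $Y$ lie on a progression of step $2K$, and each has probability at most $n^{-1/2}$. This gives the first bound. The sum of $1-\tanh^2$ over the progression is at most its maximum plus its integral divided by $2K$, that is $1+1/K<4$. \hfill$\square$
\medskip

The quantity $(1-\langle\phi\rangle^2)/2$ is the probability that two replicas disagree on $\phi$, so it is subadditive over products. Therefore
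\begin{equation}
1-\E_\epsilon\langle\sigma_u\sigma_v\rangle^2\le4W(u,v)\;,\qquad W(u,v)=\min\sum_i n(A_{i-1},A_i)^{-1/2}\;,
\label{chain}
\end{equation}
where the minimum is over chains of clusters from that of $u$ to that of $v$. The cost $W$ obeys the triangle inequality, and it can only decrease when edges are opened. Long range order will follow from the geometric statement
\begin{equation}
\Pb[W(u,v)\le1/8]\ge c\;.
\label{goal}
\end{equation}
Summing anti-concentration bounds along a chain of scales is the strategy of Collet and Eckmann \cite{CE}, put in two-replica form by Pei \cite{Pei}. Their lattices contain spins of unbounded degree by construction. Here the degrees are bounded, and percolation clusters play the role of those spins.

We use three standard facts on bond percolation on the square lattice \cite{Grimmett,Kesten,Nolin}. A \emph{dual path} always means one that crosses only closed edges. Let $\Lambda_r=[-r,r]^2$. Let $\pi(r,R)$ and $\pi^*(r,R)$ be the probabilities of an open path and of a dual path from $\Lambda_r$ to $\partial\Lambda_R$, and put $\pi(R)=\pi(1,R)$.\\
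{\bf P1} Increasing events are positively correlated (Harris). The probability that two arbitrary events occur on disjoint sets of edges satisfies $\Pb[E\circ F]\le\Pb[E]\Pb[F]$ \cite{BK,Reimer}.\\
{\bf P2} For $p\le1/2$, on scales up to any fixed multiple of $\xi$, rectangles of bounded aspect ratio have open crossings with probability at least $c$, and likewise dual crossings (Russo--Seymour--Welsh). On these scales $\pi(r)\pi(r,R)\le C\pi(R)$, and changing a radius by a bounded factor changes $\pi$ by a bounded factor. Moreover $\pi^*(r,R)\le C(r/R)^{2\kappa}$ for some $\kappa\in(0,1/2)$, which we now fix. At $p=1/2$ the same bound holds for $\pi$.\\
{\bf P3} For $p<1/2$ one has $\pi(R)\le Ce^{-cR/\xi}$ and $\xi\le C(1/2-p)^{-C}$.

The statements on $\Delta E_{uv}$ in both theorems follow from R3 and P2.

We now prove Theorem 1(ii). By monotonicity of $W$, it is enough to establish (\ref{goal}) for $p\le1/2$. We need the bound
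\begin{equation}
\pi(r,R)\ge c\,(r/R)^{1/2-\kappa}\;,\qquad 1\le r\le R\le\xi\;,
\label{arm}
\end{equation}
which comes from a classical argument \cite{BK,Kesten}. With probability at least $c$, the rectangle $[-R,R]\times[-2R,R]$ has an open horizontal crossing of its top third, and a dual horizontal crossing of its middle third joined to the bottom by a dual path. The lowest open crossing then meets the vertical axis above height $-R$. From that point, two disjoint open paths and one dual path reach distance $R$. Covering the axis by $CR/r$ boxes and using P1, we get $c\le(R/r)\,\pi(r,R)^2\pi^*(r,R)$. Together with P2 this gives (\ref{arm}).

Let $\ell_*=\lfloor\min(\xi,L)/20\rfloor$, and take a cube $Q$ of half-side $\ell\le\ell_*$. It meets $m=2\ell+1$ planes of each family, each in a square that we identify with $\Lambda_\ell$. Call a spin of this square \emph{attached} if it is connected to $\partial\Lambda_{2\ell}$ and an open circuit surrounds $\Lambda_\ell$ inside $\Lambda_{2\ell}$. The attached spins of a plane lie in a single cluster, its \emph{hub}. A spin is attached with probability at least $c\pi(\ell)$. By independence of disjoint annuli, P2 and (\ref{arm}), two spins of a plane at distance $r$ are both attached with probability at most
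\[
C\pi(r+1)^2\,\pi(r+1,\ell)\le C\pi(\ell)^2\Big(\frac{\ell}{r+1}\Big)^{1/2-\kappa},
\]
where $\pi(r,R)=1$ for $r\ge R$.

The $b$-plane $i$ and the $a$-plane $j$ meet along a line. Let $n_{ij}$ count the sites of $Q$ on this line where both $a_x$ and $b_x$ are attached. Each is a contact between the two hubs. Since the planes are independent,
\[
\E\, n_{ij}\ge c\,\ell\,\pi(\ell)^2\ge c\,\ell^{2\kappa},\qquad
\E\, n_{ij}^2\le C\ell\,\pi(\ell)^4\sum_{r=0}^{2\ell}\Big(\frac\ell{r+1}\Big)^{1-2\kappa}\le C\ell^2\pi(\ell)^4.
\]
By the Paley--Zygmund inequality there are constants $c_1,\alpha>0$ such that the increasing event $G_{ij}=\{n_{ij}\ge c_1\ell^{2\kappa}\}$ has probability at least $\alpha$.

Say that $i$ \emph{suits} the $a$-plane $j$ if $\Pb[G_{ij}\,|\,\text{plane }j]\ge\alpha/2$. Call the plane $j$, and its hub, \emph{good} if at least $\alpha m/4$ indices suit it. This is an increasing event that depends only on plane $j$. The expected fraction of suitable indices is at least $\alpha/2$, so a plane is good with probability at least $\alpha/4$. Good hubs have two properties, each failing with probability at most $Ce^{-c\ell}$.

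First, any two good hubs of $Q$ are joined by a chain of four steps, each with at least $c_1\ell^{2\kappa}$ contacts in $Q$. Indeed, condition on two good planes $j\ne j'$. Choose $\lfloor\alpha m/8\rfloor$ triples $(i,i',j'')$ of further planes, with no plane used twice, such that $i$ suits $j$ and $i'$ suits $j'$. For each triple, the event $G_{ij}\cap G_{ij''}\cap G_{i'j''}\cap G_{i'j'}$ has probability at least $\alpha^4/4$ by P1. The triples are independent, so they all fail with probability at most $Ce^{-c\ell}$. A union bound over $j,j'$ proves the claim.

Second, $Q$ shares a good hub with any given cube $Q'$ whose half-side is in $[\ell,\min(2\ell,\ell_*)]$ and whose center is within $\ell$ of that of $Q$. Indeed, $Q\cap Q'$ contains a cube of side $\ell$, so it meets at least $\ell$ independent $a$-planes. By P1 and P2, each has probability at least $c$ of being good for both cubes and containing a spin attached for both.

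Fix a large $\ell_0$, and take $L_0$ so large that $\ell_*\ge\ell_0$. Around each of $u$ and $v$, take concentric cubes with half-sides $\ell_0,2\ell_0,4\ell_0,\dots,\ell_*$. Join the two largest by a row of at most $CL/\ell_*\le C\ell_*^{\kappa/2}$ cubes of half-side $\ell_*$. With probability at least $1-Ce^{-c\ell_0}$, both properties hold along the whole sequence. By P1, with probability at least $c\pi(\ell_0)^2\ge c/\ell_0$, the spins $a_u$ and $a_v$ belong to good hubs of their smallest cubes. When both events occur,
\[
W(u,v)\le C\sum_{k\ge0}(2^k\ell_0)^{-\kappa}+C\ell_*^{\kappa/2}\ell_*^{-\kappa}\le C\ell_0^{-\kappa/2}.
\]
For $\ell_0$ large this is below $1/8$, and $c/\ell_0-Ce^{-c\ell_0}>0$. This proves (\ref{goal}), and hence (ii).

For (iii), P3 shows that with probability tending to one all clusters have diameter below $L/2$. Extend the couplings periodically to $\mathbb Z^3$. Require that a translation by $L$ along the chosen axis multiplies all spins by $s=\pm1$, and keep the other directions periodic. All clusters of the extended system are finite. For either value of $s$ each can be put in its GS, so the two GS energies agree.

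The uniform measure on the union of the two sets of GS again has the form (\ref{mu}), with $s$ as one more variable. The entropy difference is $\ln[\mu(s=1)/\mu(s=-1)]$. With probability tending to one, a row of cubes of half-side $\ell_*$ gives a chain $A_0,\dots,A_k$ from a hub to its translate by $L$. It has $k\le C\xi^{\kappa/2}$ steps, each with at least $c\xi^{2\kappa}$ contacts, and
\[
s=\prod_{i=1}^k\tau_{A_{i-1}}\tau_{A_i}\;.
\]
Apply Lemma 1 to each factor, with $t=\xi^{\kappa/4}$. Except with probability $Ckt\,\xi^{-\kappa}\le C\xi^{-\kappa/4}$, each factor takes its less likely value with weight at most $e^{-2t}$. One value of $s$ then has weight at most $ke^{-2t}$, so the entropy difference exceeds $t$ in modulus for large $\xi$. This completes the proof of Theorem 1.

In 2D there are no independent planes, and the chain must be found within a single critical percolation. It is known that large critical clusters form touching chains \cite{CN}, and that they touch a given boundary at polynomially many points with positive probability \cite{DMT}. We need a bound whose failure probability is summable over scales. Our proof adapts the usual argument that the six-arm exponent exceeds two \cite{Nolin}: a point that is unique by its definition is unlikely to carry an extra arm.

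\medskip\noindent
{\bf Lemma 2.} \emph{There is $\eta>0$ with the following property. Let $r\le L/10$ be a power of two. With probability at least $1-Cr^{-\eta}$, a given $2r\times r$ rectangle is crossed lengthwise by a lattice path on which any two sites have $W\le Cr^{-\eta}$.}
\medskip

\noindent\emph{Proof.} Fix a large integer $B$. For large $r$ put
\[
N=\lfloor r^{1/B^4}\rfloor,\qquad t_1=N^B,\qquad t_2=N^{B^2},\qquad t_3=N^{B^3}.
\]
We work in $[0,4r]\times[0,h]$, with $h\in[r/2,r]$ chosen below. The \emph{length} of a lattice path is its number of closed edges. Let $d_-$ and $d_+$ be the resulting distances to the left and right sides, and let $m=m(h)$ be the distance between these sides. A \emph{geodesic} is a self-avoiding crossing of length $m$ that meets the two sides only at its ends. Let $X_i$ be the set of edges that occur as the $i$-th closed edge of a geodesic. Equivalently, one end has $d_-=i-1$ and the other has $d_+=m-i$. We call these the left and the right end.

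For $1\le i\le m$, the edge boundaries of $\{d_-\le i-1\}$ and of $\{d_+\le m-i\}$ contain self-avoiding dual paths $\gamma_i$ and $\gamma_i'$ from the bottom to the top. Each geodesic crosses these exactly once, at its $i$-th closed edge. The $\gamma_i$ are edge-disjoint, and so are the $\gamma_i'$. Since $d_-+d_+\ge m$ everywhere,
\begin{equation}
\gamma_i\cap\gamma'_i=X_i\;,\qquad\gamma_j\cap\gamma_k'=\emptyset\quad\text{for }j<k\;.
\label{cuts}
\end{equation}

As there are $m$ disjoint dual crossings, P1 and P2 give $\Pb[m\ge k]\le e^{-ck}$. The function $m(h)$ is nonincreasing and $\E\, m(r/2)\le C$. By telescoping we can therefore fix $h$ such that $\Pb[m(h-t_3)>m(h)]\le Ct_3/r$. Thus, except with probability $C/N$, we have $m\le N^{1/4}$ and some geodesic stays at distance at least $t_3$ from the top. Assume this from now on.

Define the \emph{rank} of $x\in X_i$ as the number of edges of $X_i$ lying below a geodesic $\lambda$ through $x$. It equals the number of those preceding $x$ on $\gamma_i$, or on $\gamma_i'$. Hence it does not depend on $\lambda$, and distinct edges have distinct ranks. Let $x_i$ be the edge of rank zero. It lies on or below every geodesic, so its distance from the top is at least $t_3$.

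Let $E(x,i,j)$ be the event that $x\in X_i$ has rank $j$. This event is certified by the states of the edges on or below $\lambda$, together with any $m$ disjoint dual crossings. Indeed, the crossings guarantee that $\lambda$ is a geodesic. A path that ends on or below $\lambda$ can then be rerouted along $\lambda$, at no cost, so as to use no edge above it. The values of $d_\pm$ on and below $\lambda$ are thus determined, and so is the rank.

For fixed $i,j$ the events $E(x,i,j)$ are mutually exclusive. By Reimer's inequality, for any events $F_x$,
\begin{equation}
\sum_x\sum_{i\le N}\sum_{j<N}\Pb[E(x,i,j)\circ F_x]\le N^2\max_x\Pb[F_x]\;.
\label{reimer}
\end{equation}
We apply this three times.

(a) \emph{Each $X_i$ has edges of all ranks $j<N$, within distance $2Nt_1$ of $x_i$.} Let $x\in X_i$ have rank $j<N$. Certify this using the crossings $\gamma_1,\dots,\gamma_i,\gamma'_{i+1},\dots,\gamma'_m$. The stretch of $\gamma_i'$ strictly between $x$ and the next edge of $X_i$, or the top if there is none, lies above $\lambda$. By (\ref{cuts}) it avoids the certificate. By (\ref{reimer}), all these stretches have diameter below $t_1$, except with probability $CN^2t_1^{-2\kappa}$. Since $t_3>2Nt_1$, the first $N$ stretches after $x_i$ cannot reach the top, and the claim follows.

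(b) \emph{If $x\in X_i$ has rank below $N$, no geodesic $\lambda$ through $x$ has another closed edge $y$ within distance $t_2$ of $x$.} Suppose that such a $y\in X_k$ exists, and open it. The distance between the sides becomes $m-1$. The new geodesics are exactly the old ones through $y$, so $x$ still has rank below $N$. Certify this with $\lambda$ and the crossings $\gamma_l$, $l\ne k$. The part of $\gamma_k$ above $\lambda$ avoids the certificate. It joins $y$ to the top, so by (a) its diameter is at least $t_3/2$. For fixed $y$, opening $y$ is injective and preserves probability. There are $Ct_2^2$ choices of $y$ for each $x$, so (\ref{reimer}) bounds the failure probability by $CN^2t_2^2t_3^{-2\kappa}$.

(c) \emph{If $x_i$ lies in $[r,3r]\times[0,h]$, the edges of $X_i$ of rank below $N$ have their right ends in one cluster, and their left ends in one cluster.} Suppose that the right end of such an edge $x$ is not connected to that of $x_i$. By (a) and (b), a geodesic through $x$ continues from this end by an open stretch of diameter at least $t_2/2$, on which $d_-=i$. Let $\lambda$ be a geodesic through $x_i$. Its sites with $d_-=i$ are connected to the right end of $x_i$, so the stretch does not meet $\lambda$. As $x$ lies above $\lambda$, so does the stretch. Being open, it avoids the certificate of $E(x_i,i,0)$. It starts within distance $CNt_1$ of $x_i$, so (\ref{reimer}) bounds the failure probability by $CN^4t_1^2t_2^{-2\kappa}$. Left ends are treated in the same way.

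For $B$ large, the three failure probabilities are at most $C/N$.

It remains to join the edges $x_i$. Take geodesics $\lambda$ through $x_i$ and $\lambda'$ through $x_{i+1}$. The $i$-th closed edge of $\lambda'$ lies on or above $\lambda$, and $x_{i+1}$ lies on or below $\lambda$. The open stretch of $\lambda'$ between them therefore meets $\lambda$, at a site with $d_-=i$. So the right end of $x_i$ is connected to the left end of $x_{i+1}$, and there is a crossing whose only closed edges are $x_1,\dots,x_m$. Take a portion of it that crosses $[r,3r]\times[0,h]$. By (a) and (c), each of its closed edges has both ends in one cluster, or joins two clusters with at least $N$ contacts. Its total cost is at most $mN^{-1/2}\le N^{-1/4}$. \hfill$\square$
\medskip

Theorem 2 now follows by a sum over scales, as in critical first passage percolation \cite{DLW}. Take the rectangles $u+[0,2^{k+1}]\times[0,2^k]$ for even $k$ and $u+[0,2^k]\times[0,2^{k+1}]$ for odd $k$, with $2^{k_0}\le2^k\le L/10$. Lengthwise crossings of consecutive rectangles intersect. Do the same at $v$, and join the two sequences by a bounded number of rectangles of the largest size, alternately horizontal and vertical. For $k_0$ large, Lemma 2 shows that with probability at least $1/2$ there are sites $u',v'$ within $2^{k_0}$ of $u,v$ such that $W(u',v')\le1/8$. This event is increasing. By P1 we may also require, at the price of a constant factor, that all edges within distance $2^{k_0}$ of $u$ and $v$ are open. This gives (\ref{goal}) and proves Theorem 2.

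We next consider a ferromagnetic bias. Replace each edge of $\mathbb Z^d$ by a chain of $k$ \emph{direct} bonds. Bridge each direct bond by a path of $M$ further bonds, so that it belongs to a ring of length $M+1$. All couplings are i.i.d., with the biased version of the law used in Ref.~\cite{ART}:
\[
P_J(J)=(1-p)\delta(J)+p\big[(1-\zeta)\delta(J-1)+\zeta\,\delta(J+1)\big]\;.
\]

\noindent
{\bf Theorem 3.} \emph{For each $d\ge2$ there are $k$, $M$ and $T_0>0$ such that the following holds for $1-1/M\le p\le1$ and $1/M\le\zeta\le2/M$. For sites $u,v$ of $\mathbb Z^d$ in any cube with free boundaries,}
\[
\Pb[\Delta E_{uv}\neq0]\le Ce^{-c|u-v|}\;,\qquad\E\langle\sigma_u\sigma_v\rangle\ge1/2\quad\text{\emph{for all }}0\le T\le T_0\;.
\]
\emph{On a periodic cube of side $L$, a twist costs exactly zero energy with probability at least $1-Ce^{-cL}$.}
\medskip

\noindent\emph{Proof.} The tools are classical: decimation of a decoration \cite{Syozi} and a Peierls argument averaged over the disorder \cite{HM}. Call an edge of $\mathbb Z^d$ \emph{regular} if all its direct bonds are $+1$ and at least one of its rings is frustrated. Call it \emph{bad} otherwise. For $M\ge5$ a ring is frustrated with probability $\frac12p^{M+1}[1-(1-2\zeta)^{M+1}]\ge1/10$. Edges are thus bad independently, with probability
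\[
p_b\le3k/M+(9/10)^k .
\]
We make $p_b$ as small as needed by taking $k$ large and then $M\ge4k^2$ large. A regular edge has no energetic coupling. For $p_b<1/(2d-1)$, counting paths of bad edges gives both statements on the energy.

Consider a regular edge with $j$ frustrated rings. At $T=0$ the ratio of its weights for parallel and antiparallel ends is $w=(1+t)/(1-t)$, with $t=[(M-1)/(M+1)]^j$. Hence $(M+1)/(2k)\le w\le M$. There are finitely many types of regular edge, so by continuity $\sqrt M\le w\le2M$ for all $T\le T_0$, for some $T_0>0$. We take $T>0$, since the case $T=0$ follows as a limit.

Let $U$ be the set of edges with antiparallel ends. Call two edges adjacent if they share a site or a plaquette, and split the union of $U$ and the bad edges into connected components. For a component $\Gamma$, the set $U\cap\Gamma$ meets every plaquette an even number of times. It is therefore the set of edges across which some function $f=\pm1$ of the sites changes sign. If $\sigma_u\ne\sigma_v$, some component has $f(u)\ne f(v)$, and so separates $u$ from $v$. By the isoperimetric inequality in a cube \cite{BL}, a separating set of $m$ edges passes within distance $Cm^2$ of $u$ or $v$. There are thus at most $C_d^m$ connected candidates with $m$ edges, where $C_d$ depends only on $d$.

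Fix a candidate $\Gamma$. It contains more than $m/(24d)$ bad edges with probability at most $2^mp_b^{m/(24d)}$. Otherwise, at most $m/6$ edges touch the set $V$ of ends of its bad edges. Given a configuration in which $\Gamma$ is a component, multiply the spins outside $V$ by $f$. No bad edge changes state. At least $5m/6$ regular edges become satisfied, and at most $m/6$ become unsatisfied. The weight is multiplied by at least $M^{5m/12}(2M)^{-m/6}\ge2^{-m}M^{m/4}$. The map is injective for each of the at most $2^m$ choices of $U\cap\Gamma$. Hence
\[
\frac{1-\E\langle\sigma_u\sigma_v\rangle}2\le\sum_{m\ge1}C_d^m\Big[4^mM^{-m/4}+2^mp_b^{m/(24d)}\Big]\le\frac14
\]
for $M$ large and $p_b$ small. \hfill$\square$
\medskip

One comment concerns the twist energy in the first two models. At density $1/2$ a cluster may wind around the sample, so this energy need not vanish, although the pair stiffness does. It can still be made to tend to zero in a fixed model. Choose a link law without atoms that gives mass at least $1/\ln(1/t)$ to $[-t,t]$ for small $t$. Removing the links with $|J|\le e^{-L^\beta}$ lowers the density of open edges by at least $L^{-\beta}/2$. For small $\beta>0$, P3 shows that with probability tending to one no remaining cluster winds, so the remaining system has zero twist energy. The twist energy of the original system is then at most $CL^de^{-L^\beta}$, while the lower bounds on the correlations are unchanged.

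A second comment concerns the scope of the results. In the 3D model with $p>1/2$ there are infinite rigid clusters, but each is confined to a plane, and the order between planes is entirely entropic. At $p=1/2$, and in the 2D model, all rigid clusters are finite. An open region with exponentially small clusters, extending to $T>0$, is obtained only in Theorem 3, where the order is ferromagnetic. That theorem confirms the expectations of Ref.~\cite{ART} on bias and temperature for one family of lattices, not for every frustrated model. With unbiased couplings, the analogous statement would amount to a SG phase at $T>0$ in finite dimensions, which we do not prove.

Finally, Ref.~\cite{ART} suggested that entropic effects could reduce the estimate $d_L\simeq2.5$ of the lower critical dimension, obtained from GS energies \cite{Boettcher}. Theorem 2 shows that at $T=0$ entropic SG order does exist below that dimension, as predicted for the $\pm J$ model in Ref.~\cite{THM}. It does not imply order at $T>0$ in 2D.

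\end{document}
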